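\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Clique geometries below the cubic claw-bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study large cliques in a primitive strongly regular graph with eigenvalues $k>\sigma>-m$. The methods of Bruck, Bose, Neumaier and Metsch find such cliques when $\sigma$ has order at least $m\mu$, which is $m^3$ for the parameters of Latin square graphs and Steiner graphs. We lower this exponent. If $\sigma\geqslant Km^{8/9}\max\{\mu,m^2\}$, where $K$ is an absolute constant, then all but a vanishing proportion of the vertices lie in exactly $m$ cliques that almost attain the Delsarte bound, and these cliques cover the edges between such vertices. If the graph is also vertex-transitive, then it is the point graph of a partial geometry. The exceptional vertices cannot be avoided in general, and $8/9$ cannot be replaced by a number below $2/3$. As applications, we improve the claw-bound by a power of $m$ for $\mu\geqslant m^2+m$, and we show that a translation net of order $n$ and deficiency at most a small constant times $n^{9/26}$ can be completed to an affine plane.
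\end{abstract}

\section{Introduction}
Let $\Gamma$ be a primitive strongly regular graph with parameters $(v,k,\lambda,\mu)$ and eigenvalues $k>\sigma>-m$. By the Delsarte bound \cite{Delsarte}, its cliques have order at most $\Delta=1+k/m$. The following results describe when cliques of about this order must occur.
\begin{itemize}
\item[$(i)$] Building on work of Bruck \cite{Bruck} and Bose \cite{Bose}, Neumaier \cite{Neumaier} proved that $\Gamma$ is a Latin square graph or a Steiner graph if $\sigma>\frac12m(m-1)(\mu+1)-1$. We refer to conditions of this kind as {\em claw-bounds}.
\item[$(ii)$] Metsch \cite{Metsch} proved that a net of order $n$ and deficiency $d$ can be completed to an affine plane if $3n>8d^3-18d^2+8d+4$. With his method, Koolen, Lv, Markowsky and Park \cite{KLMP} obtained the conclusion of $(i)$ for $\lambda>\frac83m(\mu-1)-\frac23\mu+3m-\frac{10}{3}$. Babai and Wilmes \cite{BW} showed that every edge lies in a clique of order $(1+o(1))\Delta$ if $m\mu=o(\lambda)$.
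\item[$(iii)$] Greaves, Koolen and Park \cite{GKP} found an interval that cannot contain the order of a maximal clique. They excluded feasible parameters by using a claw argument to produce a clique in that interval.
\end{itemize}

These arguments produce cliques by comparing $\lambda^2$ with $k\mu$, so they need $\sigma$ to have order at least $m\mu$. Latin square graphs and Steiner graphs have $\mu=m(m-1)$ and $\mu=m^2$, and for their parameters this threshold is cubic in $m$. As far as we know, its exponent has not been lowered since Metsch's paper of 1991.

Our aim is to show that the geometry is already present below this threshold. Our main result, Theorem~\ref{thm:main}, says that if
\[
\sigma\geqslant Km^{8/9}\max\{\mu,m^2\},
\]
then $\Gamma$ is geometric outside a set of $O(m^{-7/9}v)$ vertices. That set is empty when $\Gamma$ is vertex-transitive. For $\mu\leqslant m^2$, the exponent $3$ thus becomes $26/9$, and the affine half spin graphs show that it cannot go below $8/3$. We do not determine the best exponent. We also do not remove the exceptional set for arbitrary nets, so our improvement of the completion theorem in $(ii)$ is for point-transitive nets. The constant $K$ is large, and we make no attempt to optimize it.

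In Section~\ref{sec:gap}, we show that a maximal clique has order less than $10\max\{\mu,m^2\}$ or at least $\Delta-12m^4/\Delta$. In Section~\ref{sec:lines}, we study the cliques of the second kind, which we call lines. In Section~\ref{sec:count}, we show that lines cover almost all edges. This is the main step: the common neighborhoods of non-adjacent vertices contain so many $4$-cliques that a typical one has more than $\max\{\mu,m^2\}$ common neighbors, and this can only happen along lines. Section~\ref{sec:main} contains the main theorem, its applications, and the limiting examples.

Taking large maximal cliques as lines goes back to Bruck and Bose. The Hadamard square used in Section~\ref{sec:gap} also underlies the Krein conditions \cite{CGS}, and Hadamard products were used to find cliques in general graphs in \cite{JMTZ}. Lemma~\ref{lem:extremal} is in the spirit of dependent random choice \cite{FS}.

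\section{Definitions and preliminaries}
We refer to \cite{BVM} for standard facts about strongly regular graphs. Throughout, $\Gamma$ is a strongly regular graph with parameters $(v,k,\lambda,\mu)$ and eigenvalues $k>\sigma>-m$, where $m\geqslant2$ is an integer. We assume that $\Gamma$ is {\em primitive}, that is, $\Gamma$ and its complement are connected. We put
\[
n=\sigma+m,\qquad \Delta=1+\frac km,\qquad \beta=\max\{\mu,m^2\},\qquad \gamma=\frac{\mu}{m\Delta}.
\]
The usual relations between parameters and eigenvalues become
\begin{equation}\label{eq:par}
k=\mu+\sigma m,\qquad \lambda=n+\mu-2m,\qquad n=(1-\gamma)\Delta+m-1.
\end{equation}
The graph $\Gamma$ is {\em geometric} if it has a set of cliques of order $\Delta$ such that each edge lies in exactly one of them. Equivalently, $\Gamma$ is the point graph of a partial geometry. An {\em ordered $j$-clique} is a $j$-tuple of pairwise adjacent vertices. A vertex outside a maximal clique has a non-neighbor in that clique, and hence has at most $\mu$ neighbors in it.

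Let $A$ be the adjacency matrix of $\Gamma$ and let $G=A+mI$. Let $Q$ be the orthogonal projection onto the kernel of $G$, and let $P=I-Q$. With $J$ the all-ones matrix and $\circ$ the entrywise product, we have
\begin{equation}\label{eq:G}
G^2=nG+\mu J,\qquad G=nP+\gamma J,\qquad G\circ G=G+m(m-1)I.
\end{equation}
Since $G$ is positive semidefinite, we may fix vectors $u_x$, for $x\in V(\Gamma)$, with $u_x^\top u_y=G_{xy}$. We identify vectors indexed by $V(\Gamma)$ with functions, and write $\one_S$ for the characteristic function of $S$. Vectors carry the Euclidean norm and matrices the Frobenius norm. All constants implied by $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

We need two lemmas on induced subgraphs. The first is a weighted form of the counting argument in \cite[Section 3]{BW}.

\begin{lemma}\label{lem:perron}
Suppose that the subgraph induced on $S\subseteq V(\Gamma)$ has largest eigenvalue $\theta$ and clique number $\omega$. Then $\theta\leqslant\max\{10\sqrt{\mu|S|},\,8\omega\}$.
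\end{lemma}
\begin{proof}
Assume that $\theta>10\sqrt{\mu|S|}$. Since $\theta\leqslant|S|$, we have $\theta>100\mu$. Let $\psi$ be a non-negative unit eigenvector for $\theta$. Give a vertex $a$ the weight $\psi_a$, and an ordered pair $(a,b)$ the weight $\psi_a\psi_b$. For $y\in S$, let $D_y$ be the set of neighbors $a\in S$ of $y$ with $\psi_a\leqslant\psi_y$, and let $p_y$ be its weight. Then $\sum_y\psi_yp_y\geqslant\theta/2$.

Let $Y$ be the set of $y$ with $p_y>0$ and $p_y\geqslant\theta\psi_y/4$. The vertices outside $Y$ contribute at most $\theta/4$ to the last sum. Hence $\sum_{y\in Y}p_y^2\geqslant\theta^2/16$, by the Cauchy--Schwarz inequality.

A pair of distinct non-adjacent vertices lies in at most $\mu$ of the sets $D_y$, and $\mu(\sum_a\psi_a)^2\leqslant\mu|S|<\theta^2/100$. So for some $y\in Y$, such pairs in $D_y$ have total weight at most $p_y^2/6$. Let $D$ be the set of $a\in D_y$ whose non-neighbors in $D_y\setminus\{a\}$ have weight at most $p_y/3$. Then $D$ has weight at least $p_y/2$.

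Each vertex of $D_y$ has weight at most $4p_y/\theta$. Thus two non-adjacent vertices of $D$ would have at least $\theta/12>\mu$ common neighbors. Therefore $D$ is a clique, and $|D|\geqslant\theta/8$.
\end{proof}

The second lemma shows that a dense induced subgraph has many triangles and $4$-cliques.

\begin{lemma}\label{lem:counts}
Let $H$ be a graph with $N$ vertices and smallest eigenvalue at least $-m$, and let $t_j$ be its number of ordered $j$-cliques. Then
\[
t_2^3\leqslant N^3(t_3+mN^2)\qquad\text{and}\qquad t_3^2\leqslant2N^2(t_4+mN^3+m^2N^2).
\]
\end{lemma}
\begin{proof}
Let $\theta=\theta_1\geqslant\dots\geqslant\theta_N$ be the eigenvalues of $H$. Then $\theta^3\leqslant\sum_i\theta_i^2(\theta_i+m)\leqslant t_3+mN^2$. As $t_2\leqslant N\theta$, the first inequality follows.

The valencies $d_a$ of $H$ satisfy $\sum_ad_a^2\leqslant N\theta^2$, and so $\sum_ad_a^{3/2}\leqslant N\theta^{3/2}$. By interlacing, the first inequality applies to each local graph of $H$. Summing with H\"older's inequality, we obtain
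\[
t_3^3\leqslant\Big(\sum_ad_a^{3/2}\Big)^2(t_4+mN^3)\leqslant N^2(t_3+mN^2)(t_4+mN^3).
\]
This gives the second inequality if $t_3>mN^2$. Otherwise that inequality is trivial.
\end{proof}

\section{A gap for maximal cliques}\label{sec:gap}
In this section, we show that a maximal clique of order at least $10\beta$ almost attains the Delsarte bound. For a symmetric matrix $Z$, define the function $h_Z$ on $V(\Gamma)$ by $h_Z(x)=u_x^\top Zu_x$.

\begin{lemma}\label{lem:tensor}
For every symmetric matrix $Z$, we have $\|Qh_Z\|\leqslant m\|Z\|$.
\end{lemma}
\begin{proof}
Let $g=Qh_Z$ and $Z'=\sum_xg(x)u_xu_x^\top$. Since $Gg=0$, it follows from \eqref{eq:G} that $\|Z'\|^2=g^\top(G\circ G)g=m(m-1)\|g\|^2$. Hence $\|g\|^2=\langle g,h_Z\rangle=\langle Z',Z\rangle\leqslant m\|g\|\|Z\|$.
\end{proof}

Let $C$ be a clique of order $c$, and let $\bar u$ be the average of the vectors $u_w$ with $w\in C$. Put
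\[
Z_C=\frac1c\sum_{w\in C}(u_w-\bar u)(u_w-\bar u)^\top.
\]
The vectors $u_w-\bar u$ have Gram matrix $(m-1)(I-J/c)$, so $\|Z_C\|^2\leqslant m^2/c$. Applying Lemma~\ref{lem:tensor} to $Z_C$ gives the following counterpart of the forbidden interval of \cite{GKP}.

\begin{theorem}\label{thm:gap}
Let $C$ be a maximal clique of order $c\geqslant10\beta$. Then $c\geqslant\Delta-12m^4/\Delta$.
\end{theorem}
\begin{proof}
Let $r=Q\one_C$ and $\rho=\|r\|^2$. By \eqref{eq:G}, the function $f=\frac1cG\one_C-\gamma\one$ equals $\frac nc(\one_C-r)$, and $Qf=0$. Since $c\leqslant\Delta$, we have $\gamma\leqslant\mu/(2c)\leqslant1/20$. On $C$, the function $f$ has the constant value
\[
f_0=1+\frac{m-1}{c}-\gamma\geqslant\frac{19}{20}.
\]
Outside $C$, we have $f=-\frac ncr$ and, by maximality, $|f|\leqslant\mu/c\leqslant1/10$.

The function $r$ equals $1-cf_0/n$ on $C$, and $\rho=\langle r,\one_C\rangle$. Using \eqref{eq:par}, we find
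\begin{equation}\label{eq:rho}
\rho=c\Big(1-\frac{cf_0}{n}\Big)=\frac cn(1-\gamma)(\Delta-c),\qquad\sum_{x\notin C}r(x)^2=\rho-\frac{\rho^2}{c}=\frac{cf_0}{n}\rho.
\end{equation}

By \eqref{eq:G}, we have $h_{Z_C}=(f+\gamma\one)-(f+\gamma\one)^2+\frac{m(m-1)}{c}\one_C$, where squares are taken pointwise. Write $f^2=f_0^2\one_C+g$, so that $g=0$ on $C$ and $g=-\frac ncfr$ outside $C$. Then
\begin{equation}\label{eq:Qh}
-Qh_{Z_C}=\kappa r+Qg,\qquad\text{where }\kappa=f_0^2-\frac{m(m-1)}{c}.
\end{equation}
It follows from \eqref{eq:rho} that $|\langle g,r\rangle|\leqslant f_0\rho/10$. Taking the inner product of \eqref{eq:Qh} with $r$ and using Lemma~\ref{lem:tensor}, we obtain
\[
\Big(f_0^2-\frac{f_0}{10}-\frac1{10}\Big)\rho\leqslant\frac{m^2}{\sqrt c}\sqrt\rho.
\]
The first factor is at least $0.7075>1/\sqrt2$, and so $\rho\leqslant2m^4/c$. Now \eqref{eq:par} and \eqref{eq:rho} give
\[
c^2(\Delta-c)\leqslant\frac{2m^4n}{1-\gamma}\leqslant3m^4\Delta.
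\]
As $c\geqslant10m^2$, this forces $c>\Delta/2$. Hence $\Delta-c\leqslant12m^4/\Delta$, as required.
\end{proof}

\begin{remark}\label{rem:approx}
In the proof above, $c>\Delta/2\geqslant n/4$. Hence $|1-\kappa|=O(\beta/n)$, $\|g\|=O(\beta/n)\|r\|$ and $\|r\|=O(m^2/\sqrt n)$. By \eqref{eq:Qh}, every maximal clique $C$ of order at least $10\beta$ therefore satisfies
\[
\|Q\one_C+Qh_{Z_C}\|=O(\beta m^2n^{-3/2}).
\]
\end{remark}

\section{Lines and exceptional vertices}\label{sec:lines}
In this section and the next, we assume that
\begin{equation}\label{eq:hyp}
\sigma\geqslant Km^{8/9}\beta,
\end{equation}
where $K$ is a sufficiently large absolute constant. Implied constants do not depend on $K$. Put $s=12m^4/\Delta$. From \eqref{eq:par} and \eqref{eq:hyp}, we see that $\lambda$ and $\Delta$ are both $n+O(\beta)$, and that
\begin{equation}\label{eq:small}
k\leqslant2mn,\qquad m\beta^2\leqslant n^2/K^2,\qquad s\leqslant\beta,\qquad ms=O(n/K^2).
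\end{equation}

A {\em line} is a maximal clique of order at least $10\beta$. By Theorem~\ref{thm:gap}, its order is between $\Delta-s$ and $\Delta$. An edge is {\em free} if it lies in no line. A vertex is {\em ordinary} if it lies on exactly $m$ lines, and {\em exceptional} otherwise. At this point we do not yet know that lines exist.

\begin{lemma}\label{lem:lines}
The following hold.
\begin{itemize}
\item[$(i)$] Two vertices of a line have at most $2\beta$ common neighbors outside it.
\item[$(ii)$] Two lines share at most one vertex, and each vertex lies on at most $m$ lines.
\item[$(iii)$] An ordinary vertex is in at most $ms$ free edges, and no free edge joins two ordinary vertices.
\end{itemize}
\end{lemma}
\begin{proof}
The number in $(i)$ is at most $\lambda-(\Delta-s-2)\leqslant\mu+s\leqslant2\beta$.

A second line through two vertices of a line $C$ would have at most $\mu$ vertices in $C$ and at most $2\beta$ outside $C$, which is too few. Since $(m+1)(\Delta-s-1)>m(\Delta-1)=k$, we obtain $(ii)$.

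The lines through an ordinary vertex contain at least $k-ms$ of its neighbors. If a free edge joined two ordinary vertices, then at most $m^2$ of their common neighbors would be joined to both by lines. This gives $\lambda\leqslant m^2+2ms$, contradicting \eqref{eq:small}.
\end{proof}

In contrast, an exceptional vertex is in many free edges.

\begin{lemma}\label{lem:exc}
An exceptional vertex is in at least $n^2/(400\beta)$ free edges.
\end{lemma}
\begin{proof}
Let $C_1,\dots,C_t$ be the lines through $x$, where $t<m$. Let $U$ be the set of neighbors of $x$ on none of these lines. Then $|U|\geqslant k-t(\Delta-1)\geqslant\Delta-1\geqslant n/2$. Put $\chi=\sum_i\one_{C_i}$ and $Z=\sum_iZ_{C_i}$.

We first bound $\|Z\|$. Centering the rows and columns of a matrix does not increase its norm. Hence
\[
\langle Z_{C_i},Z_{C_j}\rangle\leqslant\frac1{|C_i||C_j|}\sum_{w\in C_i,\ w'\in C_j}G_{ww'}^2.
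\]
Fix $i$ and add the sums on the right over all $j\neq i$. The terms with $x\in\{w,w'\}$ contribute at most $m(m^2+2\Delta)$. By Lemma~\ref{lem:lines}$(i)$, the others contribute at most $2\beta\Delta$. The total is $O(\beta n)$. Since also $\|Z_{C_i}\|^2=O(\beta/n)$, we get $\|Z\|^2=O(m\beta/n)$.

As $m^3\beta\leqslant m\beta^2\leqslant n^2/K^2$, Lemma~\ref{lem:tensor} and Remark~\ref{rem:approx} now give
\[
\|Q\chi\|^2=O\Big(\frac{m^3\beta}{n}+\frac{m^6\beta^2}{n^3}\Big)=O(n/K^2).
\]

For $y\in U$, we have $\chi(y)=0$. By \eqref{eq:G}, the number of neighbors of $y$ on the lines $C_i$ is at most $(G\chi)(y)\leqslant n|(Q\chi)(y)|+\mu$. The average of this bound over $U$ is at most $n\|Q\chi\|/\sqrt{|U|}+\mu=O(n/K)$. So the subgraph induced on $U$ has average valency at least $\lambda-O(n/K)\geqslant n/2$.

This subgraph has no clique of order $10\beta$, since such a clique would lie on a line through $x$. By Lemma~\ref{lem:perron}, we conclude that $n/2\leqslant10\sqrt{\mu|U|}$.
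\end{proof}

\section{Counting $4$-cliques}\label{sec:count}
In this section, we show that few edges are free. Let $\Gamma_0$ be the spanning subgraph of $\Gamma$ formed by the free edges. It has valencies at most $2mn$ and no clique of order $10\beta$. Two distinct vertices have at most $2n$ common neighbors in $\Gamma_0$. If they are non-adjacent in $\Gamma_0$, then they have at most $2\beta$, by Lemma~\ref{lem:lines}$(i)$.

For an ordered clique $R$ of $\Gamma_0$, let $\Gamma_0(R)$ be its set of common neighbors in $\Gamma_0$, and put $T(R)=|\Gamma_0(R)|$. For a set $Y$ of vertices, let $\mathcal R(Y)$ be the set of ordered $4$-cliques of $\Gamma_0$ in $Y$. Let $\nu(Y)$ be the number of ordered pairs of distinct vertices of $Y$ that are non-adjacent in $\Gamma_0$.

\begin{lemma}\label{lem:nonedges}
For every set $Y$ of vertices, $|Y|^2\leqslant6\nu(Y)+400\beta^2$.
\end{lemma}
\begin{proof}
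Suppose that $|Y|>20\beta$ and $\nu(Y)<|Y|^2/6$. In $\Gamma_0$, at least half of the vertices of $Y$ are non-adjacent to at most $|Y|/3$ other vertices of $Y$. Two of these vertices that were non-adjacent would have at least $|Y|/3>2\beta$ common neighbors. So they form a clique of $\Gamma_0$ of order more than $10\beta$, a contradiction.
\end{proof}

Next we use Lemma~\ref{lem:tensor} to bound the numbers $T(R)$.

\begin{lemma}\label{lem:hyper}
There is an absolute constant $b$ such that every set $Y$ of vertices satisfies
\[
\sum_{R\in\mathcal R(Y)}T(R)\leqslant b\beta\big(|Y|^4+m^2|Y|^2\big).
\]
\end{lemma}
\begin{proof}
We may assume that $Y$ is non-empty. Let $F$ be the set of ordered free edges in $Y$, and put $Z=\sum_{(x,y)\in F}u_xu_y^\top$. The function $h=h_Z$ is given by $h(z)=\sum_{(x,y)\in F}G_{xz}G_{yz}\geqslant0$. Thus the sum to be bounded is at most $\|h\|^2$. Since $G$ has non-negative entries,
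\[
\|Z\|\leqslant\one_Y^\top G\one_Y\leqslant|Y|^2+m|Y|.
\]
By \eqref{eq:G}, we have $\sum_zh(z)=(n+\mu)|F|\leqslant2n|Y|^2$. If $C$ is a line and $(x,y)\in F$, then $x$ or $y$ lies outside $C$, and so $\sum_{z\in C}G_{xz}G_{yz}\leqslant\mu+m\leqslant2\beta$. Hence $\sum_{z\in C}h(z)\leqslant2\beta|Y|^2$.

Let $S$ be the set of $z$ with $h(z)>10^5\beta|Y|^2/n$. Then $|S|\leqslant2n^2/(10^5\beta)$, and each line meets $S$ in at most $2n/10^5$ vertices. So cliques in $S$ have order at most $\max\{10\beta,2n/10^5\}$. By Lemma~\ref{lem:perron}, the subgraph of $\Gamma$ induced on $S$ has largest eigenvalue at most $n/10$.

Write $h=h_1+h_2$, where $h_1$ vanishes outside $S$ and $h_2$ vanishes on $S$. Then $\|h_2\|^2\leqslant2\cdot10^5\beta|Y|^4$, and
\[
n\|Ph_1\|^2\leqslant h_1^\top Gh_1\leqslant(n/10+m)\|h_1\|^2\leqslant n\|h\|^2/4.
\]
By Lemma~\ref{lem:tensor}, we have
\[
\|h\|\leqslant\|Qh\|+\|Ph_1\|+\|h_2\|\leqslant m\|Z\|+\tfrac12\|h\|+\|h_2\|,
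\]
and the result follows.
\end{proof}

Lemma~\ref{lem:hyper} bounds the average of $T(R)$ by $O(\beta)$ only when $Y$ is very dense. The following lemma removes the need for density. The idea is that if the average is larger, then passing to a neighborhood favors $4$-cliques over non-adjacent pairs.

\begin{lemma}\label{lem:extremal}
There is an absolute constant $L$ such that every set $Y$ of vertices satisfies
\[
w(Y):=\sum_{R\in\mathcal R(Y)}\big(T(R)-L\beta\big)\leqslant O(m^2n|Y|^2).
\]
\end{lemma}
\begin{proof}
Let $L=\max\{2b,49\}$ and $b'=577b$. We first note that
\begin{equation}\label{eq:dich}
w(Y)\leqslant b'\beta m^2|Y|^2\qquad\text{if }|Y|\leqslant24m\text{ or }\nu(Y)\leqslant|Y|^2/24.
\end{equation}
For $|Y|\leqslant24m$, this is immediate from Lemma~\ref{lem:hyper}. If $|Y|>24m$ and $\nu(Y)\leqslant|Y|^2/24$, then
\[
|\mathcal R(Y)|\geqslant|Y|^4-6(\nu(Y)+|Y|)|Y|^2\geqslant|Y|^4/2,
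\]
and Lemma~\ref{lem:hyper} gives $w(Y)\leqslant b\beta m^2|Y|^2$.

Choose a non-empty set $X$ for which $\Psi=w(X)/|X|^2$ is as large as possible. We have to show that $\Psi=O(m^2n)$, so we may assume that $\Psi>b'\beta m^2$. Then $|X|>24m$. By \eqref{eq:dich} and the choice of $X$, every set $Y$ satisfies
\begin{equation}\label{eq:all}
w(Y)\leqslant24\Psi\nu(Y)+b'\beta m^2|Y|^2.
\end{equation}

For $z\in V(\Gamma)$, put $X_z=X\cap\Gamma_0(z)$. Since $(T(R)-L\beta)^2\geqslant0$, we have
\[
\sum_zw(X_z)=\sum_{R\in\mathcal R(X)}T(R)\big(T(R)-L\beta\big)\geqslant L\beta\,w(X)=L\beta\Psi|X|^2.
\]
On the other hand, $\sum_z\nu(X_z)\leqslant2\beta|X|^2$ and $\sum_z|X_z|^2\leqslant2n|X|^2+2mn|X|\leqslant3n|X|^2$. Summing \eqref{eq:all} over the sets $X_z$, we obtain $L\Psi\leqslant48\Psi+3b'm^2n$. Hence $\Psi\leqslant3b'm^2n$.
\end{proof}

We now apply Lemmas~\ref{lem:counts} and~\ref{lem:extremal} to the common neighborhoods of non-adjacent vertices.

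\begin{proposition}\label{prop:free}
The number $E$ of ordered free edges is at most $10vk\beta/n$.
\end{proposition}
\begin{proof}
Suppose that $E>10vk\beta/n$. Let $N_j$ be the number of ordered $j$-cliques of $\Gamma_0$, so that $N_2=E$.

For each ordered pair $(x,y)$ of distinct vertices that are non-adjacent in $\Gamma_0$, consider the set $M=\Gamma_0(x)\cap\Gamma_0(y)$. Sums over $M$ will run over all these pairs. Let $M_j$ and $M_j^*$ be the sums over $M$ of the numbers of ordered $j$-cliques in $M$ of $\Gamma_0$ and of $\Gamma$, respectively. Then $M_j\leqslant M_j^*$, and $M_j=\sum_R\nu(\Gamma_0(R))$, where $R$ runs over the ordered $j$-cliques of $\Gamma_0$.

We have $|M|\leqslant2\beta$. Also, $M_1$ is at most the sum of the squared valencies of $\Gamma_0$. Hence
\begin{equation}\label{eq:W}
M_1\leqslant2mnE,\qquad W:=\sum_M|M|^2\leqslant4\beta mnE.
\end{equation}
As $N_{j+1}=\sum_RT(R)$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:nonedges} give
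\begin{equation}\label{eq:CS}
N_{j+1}^2\leqslant N_j(6M_j+400\beta^2N_j).
\end{equation}

{\em Step 1: the sets $M$ contain many triangles.}
There are $\lambda E$ ordered triangles of $\Gamma$ whose first two vertices form a free edge. By Lemma~\ref{lem:lines}$(i)$, at most $4\beta vk<\frac25nE$ of them have an edge in a line. So $nE/2\leqslant N_3\leqslant2nE$, and \eqref{eq:CS} gives $M_2=\Omega(n^2E)$.

Apply the first inequality of Lemma~\ref{lem:counts} to the subgraphs of $\Gamma$ induced on the sets $M$. By H\"older's inequality and \eqref{eq:W},
\[
M_2^3\leqslant\Big(\sum_M|M|^{3/2}\Big)^2(M_3^*+mW)\leqslant8\beta m^2n^2E^2(M_3^*+mW).
\]
Thus $M_3^*+mW=\Omega(n^4E/(\beta m^2))$. Here $mW=O(\beta m^2nE)$ is negligible, since $n^3\geqslant K^3\beta^2m^4$. Define $\tau>0$ by $M_3^*=\tau^2nE$. Then
\begin{equation}\label{eq:tau}
\tau^2=\Omega\Big(\frac{n^3}{\beta m^2}\Big),\qquad\text{and hence}\qquad\tau=\Omega(K^{3/2}m^{1/3}\beta).
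\end{equation}
In particular, $\tau\geqslant\beta$, and \eqref{eq:CS} gives $N_4=O(\tau nE)$.

{\em Step 2: the sets $M$ contain few $4$-cliques.}
For an ordered $4$-clique $R$ of $\Gamma_0$, write $\nu_R=\nu(\Gamma_0(R))$. Summing Lemma~\ref{lem:extremal} over the sets $M$, we obtain
\[
\sum_R\nu_R\big(T(R)-L\beta\big)\leqslant O(m^2nW).
\]
Since $\nu_R\leqslant T(R)^2$, we always have $\nu_R(T(R)-2L\beta)\geqslant-8L^3\beta^3$. It follows that
\[
L\beta M_4\leqslant8L^3\beta^3N_4+O(m^2nW).
\]

An edge that lies in a line is contained in $M$ for at most $(2\beta)^2$ pairs $(x,y)$. So $M_4^*-M_4=O(vk\beta^4)=O(\beta^3nE)$. Altogether,
\begin{equation}\label{eq:M4}
M_4^*=O(\beta^2\tau nE+m^3n^2E).
\end{equation}

{\em Step 3: the two counts are incompatible.}
Apply the second inequality of Lemma~\ref{lem:counts} to each set $M$, noting that $m|M|+m^2\leqslant3m\beta$. By the Cauchy--Schwarz inequality,
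\[
(M_3^*)^2\leqslant2W(M_4^*+3m\beta W).
\]
We have $m\beta W=O(\beta^3nE)=O(\beta^2\tau nE)$. So \eqref{eq:W} and \eqref{eq:M4} give
\[
\tau^4=O(m\beta^3\tau+m^4\beta n).
\]
However, \eqref{eq:tau} shows that $\tau^4=\Omega(K^{9/2}m\beta^3\tau)$. It also shows that
\[
\tau^4=\Omega\Big(\frac{n^6}{\beta^2m^4}\Big)=\Omega(K^5m^4\beta n),
\]
because $n^5\geqslant K^5m^{40/9}\beta^5\geqslant K^5m^8\beta^3$. For large $K$, this is a contradiction.
\end{proof}

\section{The structure theorem and its applications}\label{sec:main}
Combining Lemma~\ref{lem:exc} with Proposition~\ref{prop:free}, we obtain our main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ with the following property. Let $\Gamma$ be a primitive strongly regular graph with parameters $(v,k,\lambda,\mu)$ and eigenvalues $k>\sigma>-m$, where $m\geqslant2$ is an integer. Put $\Delta=1+k/m$ and $\beta=\max\{\mu,m^2\}$, and assume that $\sigma\geqslant Km^{8/9}\beta$. Then there are a set $\mathcal L$ of cliques and a set $X$ of vertices, with
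\[
|X|\leqslant8000\,\frac{m\beta^2}{\sigma^2}\,v\leqslant m^{-7/9}v,
\]
such that the following hold.
\begin{itemize}
\item[$(i)$] Each member of $\mathcal L$ has order at least $\Delta-12m^4/\Delta$, and two members share at most one vertex.
\item[$(ii)$] Each vertex outside $X$ lies in exactly $m$ members of $\mathcal L$, and any two adjacent vertices outside $X$ lie in a common member.
\item[$(iii)$] We have $\mu<m^2+m^{2/9}$.
\item[$(iv)$] If all vertices lie in the same number of $4$-cliques, in particular if $\Gamma$ is vertex-transitive, then $X$ is empty and $\Gamma$ is geometric.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\mathcal L$ be the set of lines and $X$ the set of exceptional vertices. By Lemma~\ref{lem:exc} and Proposition~\ref{prop:free},
\[
|X|\leqslant4000vk\beta^2/n^3\leqslant8000vm\beta^2/\sigma^2\leqslant8000K^{-2}m^{-7/9}v.
\]
Parts $(i)$ and $(ii)$ follow from Theorem~\ref{thm:gap} and Lemma~\ref{lem:lines}.

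For $(iii)$, recall that each vertex is non-adjacent to $k_2=k(\sigma+1)(m-1)/\mu$ other vertices. As $|X|\leqslant v/4$, there are at least $vk_2/2$ ordered pairs of distinct non-adjacent ordinary vertices. For each such pair, at least $\mu-m^2$ of the paths of length two between them use a free edge. By Lemma~\ref{lem:lines}$(iii)$, there are at most $2vmsk$ such paths in total. Hence
\[
\mu-m^2\leqslant4msk/k_2=O(m^4\beta/n^2)=O(m^{2/9}/K^2).
\]

For $(iv)$, let $e(x,y)$ be the number of ordered edges among the common neighbors of adjacent vertices $x$ and $y$. If $xy$ lies in a line, then $e(x,y)=n^2+O(\beta n)$. If $xy$ is free, then the common neighbors contain no clique of order $10\beta$, and Lemma~\ref{lem:perron} gives
\[
e(x,y)\leqslant\lambda\max\{10\sqrt{\mu\lambda},80\beta\}\leqslant n^2/2.
\]
The sum $\sum_ye(x,y)$ is six times the number of $4$-cliques containing $x$. For ordinary $x$, it is $kn^2+O(m\beta n^2)$. For exceptional $x$, Lemma~\ref{lem:exc} shows that it is at most
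\[
kn^2+O(m\beta n^2)-n^4/(800\beta),
\]
which is smaller by \eqref{eq:small}. Since ordinary vertices exist, $X$ is empty.

Now each edge lies in exactly one line and each vertex lies on $m$ lines. As $k=m(\Delta-1)$, every line has order $\Delta$. Thus $\Gamma$ is geometric.
\end{proof}

Part $(iii)$ improves the bound $\sigma=O(m\mu)$ of \cite{KLMP} by a power of $m$.

\begin{corollary}\label{cor:claw}
If $\mu\geqslant m^2+m^{2/9}$, then $\sigma<Km^{8/9}\mu$. In particular, let $t\geqslant2$ be even, let $m\equiv1\pmod t$ with $m\geqslant(3Kt)^9$, and put $n=(m^3-m)/t$. Then no strongly regular graph has the parameters
\[
v=\tfrac12(n+m+1)\big(n+m+1-\tfrac nm\big),\qquad k=m(n+m),\qquad\lambda=n+2m^2-2m,\qquad\mu=2m^2.
\]
\end{corollary}
\begin{proof}
The first statement follows from Theorem~\ref{thm:main}$(iii)$. A graph with the given parameters would be primitive, with smallest eigenvalue $-m$ and $\sigma=n-m\geqslant2m^3/(3t)\geqslant Km^{8/9}\mu$.
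\end{proof}

For these parameters, $v$ and the multiplicity $\frac12((m-1)(n+2m+1)+t)$ of $\sigma$ are integers, and the Krein conditions and the absolute bound hold. Since $\lambda$ is about $m\mu/(2t)$, they are not excluded by the claw-bounds of \cite{Neumaier,KLMP}.

Our second application is to nets. A {\em net} of order $n$ and {\em deficiency} $m$ has $n^2$ points and $n+1-m$ partitions of them into blocks of size $n$, such that blocks from different partitions meet in exactly one point. The pairs of points on no common block form a strongly regular graph \cite{Bruck} with parameters
\begin{equation}\label{eq:LS}
\big(n^2,\ m(n-1),\ n-2+(m-1)(m-2),\ m(m-1)\big).
\end{equation}
For these parameters, $\sigma=n-m$ and $\Delta=n$. A subset $D$ of an abelian group whose Cayley graph has the parameters \eqref{eq:LS} is called a {\em partial difference set of Latin square type}.

\begin{corollary}\label{cor:nets}
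Let $m\geqslant2$ and $n\geqslant2Km^{26/9}$.
\begin{itemize}
\item[$(i)$] A net of order $n$ and deficiency $m$ with a point-transitive automorphism group can be completed to an affine plane of order $n$. In particular, this holds for translation nets.
\item[$(ii)$] If $D$ is a partial difference set in an abelian group with the parameters \eqref{eq:LS}, then $D\cup\{0\}$ is a union of $m$ subgroups of order $n$ that pairwise intersect trivially.
\item[$(iii)$] If $n=p^t$ with $p$ prime, then every partial spread of $n+1-m$ subspaces of dimension $t$ in $\mathbb F_p^{2t}$ extends to a spread.
\end{itemize}
\end{corollary}
\begin{proof}
In $(i)$ and $(ii)$, the graph with the parameters \eqref{eq:LS} is vertex-transitive, so it is geometric by Theorem~\ref{thm:main}$(iv)$. In $(i)$, its lines and the blocks of the net together form a $2$-$(n^2,n,1)$ design, which is an affine plane.

For $(ii)$, let $C$ be a line through $0$. For each of the $n$ elements $c\in C$, the translate $C-c$ is one of the $m$ lines through $0$. So the stabilizer of $C$ under translations has order at least $n/m>1$. This stabilizer is contained in every $C-c$. Since two lines share at most one vertex, we have $C-c=C$ for all $c\in C$. Thus $C$ is a subgroup.

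Part $(iii)$ is $(ii)$ applied to the non-zero vectors not covered by the partial spread.
\end{proof}

We finish with the examples that limit Theorem~\ref{thm:main}.

\begin{remark}
The set $X$ cannot be omitted. Let $H$ be a hyperplane of $\mathbb F_q^5$. The twisted Grassmann graph of diameter two \cite{DK} has as vertices the $1$-spaces in $H$ and the $3$-spaces not in $H$. The $1$-spaces form a clique, a $1$-space is adjacent to the $3$-spaces containing it, and two $3$-spaces are adjacent when they meet in a $2$-space. Here $m=q+1$, $\mu=m^2$ and $\sigma=q^3+q^2-1$, so Theorem~\ref{thm:main} applies for large $q$. A clique containing vertices of both kinds has order at most $q^2+2q+2$. Hence each $1$-space lies on only one line.

For an arbitrary net as in Corollary~\ref{cor:nets}, Theorem~\ref{thm:main} leaves at most $O(m^5)$ exceptional points. We do not know whether they can occur.
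\end{remark}

\begin{remark}
The exponent $8/9$ cannot be replaced by a number below $2/3$. The affine half spin graph $VD_{5,5}(q)$ \cite[Chapter 3]{BVM} is a Cayley graph of an elementary abelian group, with the parameters \eqref{eq:LS} for $n=q^8$ and $m=q^3+1$. Its cliques have order at most $q^5$, whereas $\Delta=q^8$. So the best exponent in Corollary~\ref{cor:nets}$(ii)$ lies between $8/3$ and $26/9$.

Similarly, the graph $E_{6,1}(q)$ \cite[Chapter 4]{BVM} has $m=q^3+1$, $\mu=m(q^3+q^2+q+1)$ and $\sigma=q^8+q^7+q^6+q^5+q^4-1$. So the best exponent in Corollary~\ref{cor:claw} lies between $2/3$ and $8/9$.
\end{remark}

\end{document}
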